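# Oka–Cartan theory for o-minimal holomorphic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Cartan's theorems on global equations and on extension, and a global Nullstellensatz for all finitely generated ideals, for holomorphic functions definable in an arbitrary o-minimal expansion of the real field. The results hold near every polynomially convex compact set, uniformly in definable families. They rest on a global Weierstrass division in which a polynomial map replaces the linear projection. As an application, Lempert's approximation theorem is extended from Nash functions to every o-minimal structure.

## Introduction

The Weierstrass theorems describe a complex analytic set near a point. Cartan's Theorems A and B turn this description into a global one: on a Stein domain, analytic sets have global equations, holomorphic functions on them extend, and locally solvable linear equations are globally solvable (see [12]).

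In the o-minimal setting the first half of this theory is well developed. Peterzil and Starchenko proved the local Weierstrass theorems [18] and a finite coherence theorem [19]. Kaiser [14] obtained preparation and division on the members of a finite definable covering. Bakker, Brunebarbe and Tsimerman [1] built a theory of definable coherent sheaves, including a Nullstellensatz for sheaves. These results give generators and coefficients piecewise. For a principal ideal the local quotients are unique and therefore glue, and one has the global Nullstellensatz [14, Theorem 4.3]. With two generators uniqueness is lost. The classical gluing uses integrals, which need not be definable, and the relevant cohomology need not vanish (see Hubbard [13], and Dembner [7] for definable curves).

Global results are known in two situations. If the structure expands $\mathbb R_{\rm an}$ and there are no parameters, every holomorphic function is definable near a compact set, and Cartan's theorems apply. In the semialgebraic structure, global equations and extension were long-standing problems. They were solved by Coste, Ruiz and Shiota [5] for compact Nash manifolds, and Lempert [15] proved the corresponding complex approximation theorem. Both works use general Néron desingularization. Bilski and Parusiński [2] gave a geometric proof of approximation for affine targets, and uniform bounds in the real case are in [6]. The semialgebraic arguments start from the global polynomial equations that a Nash object satisfies. These have no counterpart for restricted elementary functions [3], for Pfaffian functions, or in a general structure.

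We establish the global theory in every o-minimal structure. Let $K\subset\mathbb C^n$ be compact and polynomially convex, for instance a closed ball, and let $\Omega$ be a definable open neighbourhood of $K$. Let $(X_t)$ be a definable family of closed complex analytic subsets of $\Omega$. The following hold on a neighbourhood of $K$ that is independent of $t$.

- The ideal sheaf of $X_t$ is generated by finitely many definable families of holomorphic functions (Corollary 3.2). For hypersurfaces one family suffices if $\check H^2(K,\mathbb Z)=0$ (Theorem 3.6).
- Every definable family of holomorphic functions on $X_t$ has a definable family of holomorphic extensions (Corollary 3.2).
- If $f_{1,t},\dots,f_{s,t},g_t$ are definable families of holomorphic functions on $\Omega$ and $g_t$ vanishes at the common zeros of the $f_{i,t}$, then $g_t^N=\sum a_{i,t}f_{i,t}$ with a fixed $N$ and definable holomorphic families $a_{i,t}$ (Theorem 4.1).

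The main theorem (Theorem 3.1) treats coherent subsheaves of $\mathcal O^m$ and their quotients. For flat families the solutions can be chosen piecewise holomorphic in the parameter (Theorem 3.7).

The proof involves no gluing. Bishop's construction of special analytic polyhedra [4] gives a polynomial map $\mathbb C^n\to\mathbb C^{n-1}$ that is finite on a part of a given hypersurface containing all its points in $K$. We show that finitely many such maps serve a whole definable family. Direct images under these maps preserve definability, so the usual local induction on $n$ can be run globally.

As an application we show that holomorphic solutions of definable analytic equations near $K$ are limits of definable holomorphic solutions (Theorem 4.3).

*2020 Mathematics Subject Classification:* 03C64, 32B05, 32C07, 32E30, 14P20.
*Keywords and phrases:* O-minimal structure, Cartan's theorems, Weierstrass division, Nullstellensatz, Artin approximation.

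## Notations

The maximum norm is written $\|\cdot\|$. We set $\Delta^d(r):=\{w\in\mathbb C^d:\|w\|<r\}$ and $\Delta^d:=\Delta^d(1)$; for $d=0$ this is a point. For $z\in\mathbb C^n$ let $z^\dagger:=(z_1,\dots,z_{n-1})$. The standard basis vectors are $e_j$.

The symbol $\mathcal O$ denotes the usual sheaf of *all* holomorphic functions, and $\mathfrak m_x$ is the maximal ideal of $\mathcal O_x$. Coherence has its classical meaning except in Theorem 3.7. We write $\mathcal I(X)$ for the ideal sheaf of an analytic set and $\mathcal Z(I)$ for the zero set of an ideal. Classical complex analysis is used as in [11, 12].

Throughout, definability refers to a fixed o-minimal expansion of the real field, with parameters allowed, and $\dim$ is the real dimension. We use definable choice and uniform finiteness [8] freely. A **partition** is a finite partition into definable sets. Our assertions about families may be proved on each piece of a partition of the parameter set, since lists can be padded and finitely many neighbourhoods can be intersected.

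## 1. Preparations

We need the basic local constructions with definable parameters. Related results are in [19, Section 11] and [1, Section 2].

**1.1 Definition** (compare [14, Definition 2.1])

Let $A$ be a definable set and let $x:A\to\mathbb C^n$ be definable. A **dph germ** over $A$ at $x$ is given by a definable family $(g_a)_{a\in A}$ of holomorphic functions, where $g_a$ is defined on an open neighbourhood of $x(a)$. We speak likewise of dph vectors and matrices. Unless stated otherwise $x=0$. We often omit $a$.

Dph germs are closed under ring operations, composition, differentiation and implicit functions. If $f_a\ne0$ and $g_a/f_a$ is holomorphic for all $a$, then $g/f$ is dph, being the continuous extension of a definable function from a dense set.

**1.2 Lemma**

Let $\delta$ be a dph germ in $(w,z)\in\mathbb C^d\times\mathbb C^n$, $n\ge1$, with $\delta_a(0,\cdot)\neq0$ for all $a$. After a partition of $A$ and a linear change of $z$ depending definably on $a$, all $\delta_a$ are regular of the same order $k$ in $z_n$. Weierstrass division of a dph germ by $\delta$ then has a dph quotient and a dph remainder.

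**Proof:**

Choose $v(a)$ definably with $\zeta\mapsto\delta_a(0,\zeta v(a))$ nonzero, and make it the last basis vector. The order of this function is the number of solutions of $\delta_a(0,\zeta v(a))=\varepsilon$ in a small disc, for small $\varepsilon\ne0$. It is therefore bounded. The last assertion is the parameterized division theorem [14, Proposition 2.4]. $\Box$

**1.3 Lemma**

Let $F$ be a dph $m\times s$ matrix and $g$ a dph vector in $n$ variables.

(a) There are finitely many dph vectors that generate the kernel of $F_a:\mathcal O_0^s\to\mathcal O_0^m$ for every $a$.

(b) If $F_ay=g_a$ is solvable in $\mathcal O_0^s$ for every $a$, then there is a dph solution.

**Proof:**

We use the classical elimination, by induction on $n$. For $n=0$ this is linear algebra.

Let $n>0$. After a partition and a permutation, $F$ has constant rank $r$ over the fraction field and its upper left $r\times r$ minor $\delta$ is nonzero. The case $r=0$ is trivial. Omitting the other rows changes neither of the solution sets in question. Multiplying by the adjugate matrix gives the equivalent system
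$$\delta y'+Hy''=h,\qquad y=(y',y'').$$
By Lemma 1.2 we may assume that $\delta$ is regular of order $k$ in $z_n$.

The vectors $(-He_j,\delta e_j)$ solve the homogeneous system. Modulo these, every solution has $y''=\sum_{i<k}\eta_i(z^\dagger)z_n^i$. Such a $y''$ belongs to a solution, necessarily unique, if and only if
$$\sum_{i<k}\operatorname{Rem}(z_n^iH)\,\eta_i=\operatorname{Rem}(h),$$
where $\operatorname{Rem}$ is the remainder modulo $\delta$. Comparing coefficients of powers of $z_n$ gives a dph linear system in $n-1$ variables. Apply the inductive hypothesis and recover $y'$ by dividing by $\delta$. $\Box$

In particular, intersections and quotients $I:J$ of ideals with dph generators again have dph generators.

**1.4 Lemma**

Let $F$ be a dph matrix in $(w,z)\in\mathbb C^d\times\mathbb C^n$ and let $E_a:=\operatorname{coker}F_a$. Assume that $E_a/(w)E_a$ has finite dimension over $\mathbb C$ for all $a$. After a partition of $A$, there are a dph matrix $G$ in $w$ and $\mathbb C\{w\}$-linear isomorphisms $E_a\cong\operatorname{coker}G_a$ that carry classes of dph vectors to classes of dph vectors.

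**Proof:**

Let $m$ be the number of rows. We may assume $m,n>0$. By hypothesis $F(0,z)$ has rank $m$ over the fraction field. So we may assume that some $m\times m$ minor $\delta$ of $F$ is regular of order $k$ in $z_n$.

By Cramer's rule $E$ is a quotient of $(\mathcal O_0/\delta)^m$. This module is free over $\mathbb C\{w,z^\dagger\}$ with basis $z_n^ie_j$, $i<k$. Over that ring the image of $F$ is generated by the columns of the matrices $\operatorname{Rem}(z_n^iF)$, $i<k$. We obtain a dph presentation of $E$ with one variable less, in which a vector is represented by its remainder. Repeat this $n$ times. $\Box$

**1.5 Definition**

Let $(\Omega_t)_{t\in T}$ be a definable family of open subsets of $\mathbb C^n$, and let $A:=\{(t,x):x\in\Omega_t\}$.

(a) A family of coherent subsheaves $\mathcal N_t\subset\mathcal O^m_{\Omega_t}$ is **definable** if finitely many dph vectors over $A$ at $x$ generate the stalk $\mathcal N_{t,x}$ for all $(t,x)$.

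(b) A family of global sections $\sigma_t$ of $\mathcal O^m/\mathcal N_t$ is **definable** if the germs $\sigma_{t,x}$ are represented by a dph vector over $A$.

These conditions hold whenever generators and representatives are given definably on a finite definable open covering. They therefore hold for the coherent subsheaves of $\mathcal O^m$ and the sections considered in [1]. The supports of $\mathcal O^m/\mathcal N_t$ form a definable family, since they are given by a rank condition on the values of the generators.

**1.6 Proposition**

Let $(X_t)$ be a definable family of closed analytic subsets of $\Omega_t$. Then $(\mathcal I(X_t))$ is definable. Every definable family of holomorphic functions $f_t:X_t\to\mathbb C$ is a definable family of sections of $\mathcal O/\mathcal I(X_t)$.

**Proof:**

The sheaves are coherent by Cartan's coherence theorem. The union of the components of complex dimension $d$ is the closure of the set of points of local dimension $2d$, so it is definable. Since we can intersect ideals, it suffices to treat a definable family of germs $X$ at $0$ of pure complex dimension $d<n$.

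Choose definably linear coordinates $(w,y)\in\mathbb C^d\times\mathbb C^{n-d}$ and a polydisc in which $X$ is a branched covering over the $w$-polydisc. The number of sheets has a uniform bound $e$. For a linear form $\ell$ in $y$, let $Q_\ell(w,\lambda)$ be the monic polynomial whose roots, for generic $w$, are the distinct values of $\ell$ on the fibre, each taken once. Its coefficients are holomorphic by Riemann's extension theorem, and they are dph by continuity.

Let $J$ be generated by the $Q_\ell(w,\ell(y))$ for $\ell=\sum_i j^{i-1}y_i$, $1\le j\le en$. Given $e$ nonzero vectors, one of these forms vanishes on none of them. Hence $\mathcal Z(J)=X$.

Let $I$ be generated by the $Q_{y_i}(w,y_i)$. The ring $\mathcal O_0/I$ is finite and free over $\mathbb C\{w\}$, and becomes a product of fields over the fraction field. So $I$ is radical and $\mathcal Z(I)$ has pure complex dimension $d$. Thus $X$ is a union of components of $\mathcal Z(I)$. The ideal $I:(I:J)$ is the intersection of the minimal primes of $I$ that contain $J$, which is the ideal of $X$. It has dph generators by Lemma 1.3.

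Now apply this to the graph of $f_t$ in $\Omega_t\times\mathbb C$. At $(x,f_t(x))$ its ideal contains $\lambda-\tilde f(z)$, where $\tilde f$ is some local holomorphic extension. So one of the dph generators has nonzero $\lambda$-derivative there. Solving for $\lambda$ gives a dph local extension. $\Box$

**1.7 Proposition**

Let $(\mathcal N_t)$ be definable and let $\mathcal F_t:=\mathcal O^m/\mathcal N_t$. Let $U\subset\mathbb C^d$ be definable and open, and let $P_t:\Omega_t\to U$ be a definable family of holomorphic maps, proper on $\operatorname{supp}\mathcal F_t$. There is $D\in\mathbb N$ such that the $m\times M$ matrix $B(z)$ with columns $z^\alpha e_j$, $|\alpha|\le D$, has the following properties.

1. The map $\mathcal O_U^M\to(P_t)_*\mathcal F_t$, $c\mapsto B\cdot(c\circ P_t)$, is surjective, and the kernels $\mathcal R_t$ form a definable family.
2. Definable families of sections of $\mathcal F_t$ give definable families of sections of $\mathcal O^M/\mathcal R_t$.
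3. For $x\in\Omega_t$, the vectors $B\cdot(c\circ P_t)$ with $c\in\mathcal R_{t,P_t(x)}$ generate $\mathcal N_{t,x}$.

**Proof:**

We omit $t$. The fibres of $P$ on the support are compact analytic sets, hence finite. So $P_*\mathcal F$ and $\mathcal R$ are coherent. Regard $(t,b)\in T\times U$ as the parameter. After a partition, the fibre over $b$ consists of points $x_1,\dots,x_e$ depending definably on it, and
$$E:=(P_*\mathcal F)_b=\bigoplus_i\mathcal F_{x_i}.$$
As a module over the germs in $(w,z)$ at $(b,x_i)$, the summand $\mathcal F_{x_i}$ is presented by the generators of $\mathcal N_{x_i}$ and the vectors $(w_k-P_k(z))e_j$. By Lemma 1.4, $E$ has a dph presentation over $\mathcal O_b$ with at most $D_0$ generators, where $D_0$ is independent of $(t,b)$. In this presentation the columns of $B$, and the germs of any definable section, have dph representatives.

The space $E/\mathfrak m_bE$ has dimension at most $D_0$. Its $i$-th summand is annihilated by a power of $\mathfrak m_{x_i}$, so it is a quotient of $\mathbb C[z]^m$ by interpolation. The images of the polynomial vectors of degree at most $l$ increase with $l$, and remain constant once two consecutive ones agree. By Nakayama's lemma the $z^\alpha e_j$ with $|\alpha|\le D_0$ therefore generate $E$. Put $D:=D_0+1$. Then (1) and (2) follow from Lemma 1.3.

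For (3), let $b=P(x)$ and let $R$ be the kernel of $\mathcal O_b[z]^m\to E$. Its part of degree at most $D$ is $\mathcal R_b$. Every monomial vector of degree $D$ is congruent modulo $\mathcal R_b$ to a vector of smaller degree. Hence $\mathcal R_b$ generates $R$ over $\mathcal O_b[z]$. So the module $\mathcal N'\subset\mathcal N_x$ generated by the vectors in (3) contains the image of $R$ under the substitution $w=P(z)$.

Let $s\in\mathcal N_x$ and $l\in\mathbb N$. Choose $k\ge l$ with $\mathfrak m_{x_i}^k\mathcal F_{x_i}\subset\mathfrak m_b^l\mathcal F_{x_i}$ for all $i$. Choose $p\in\mathbb C[z]^m$ congruent to $s$ modulo $\mathfrak m_x^k$, and to $0$ modulo $\mathfrak m_{x_i}^k$ for each $x_i\neq x$. The class of $p$ lies in $\mathfrak m_b^lE$, so $p\in R+\mathfrak m_b^l\mathcal O_b[z]^m$. Substituting gives $s\in\mathcal N'+\mathfrak m_x^l\mathcal O_x^m$. By Krull's intersection theorem $s\in\mathcal N'$. $\Box$

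## 2. Special polyhedra with definable parameters

From now on $K\subset\mathbb C^n$ is a nonempty polynomially convex compact set and $\Omega$ is a definable open neighbourhood of $K$. In this section $n\geq1$.

**2.1 Definition**

Let $f:\mathbb C^n\to\mathbb C^m$ be a polynomial map and let $W$ be a finite union of open balls with $K\subset W$ and $\overline W\subset\Omega$. The pair $(f,W)$ is **admissible** for a closed subset $X$ of $\Omega$ if
$$\|f\|<1\ \text{ on }K,\qquad \|f\|>1\ \text{ on }X\cap\partial W.$$

In this case $W\cap f^{-1}(\Delta^m)$ is a neighbourhood of $K$, and $f$ maps its intersection with $X$ properly to $\Delta^m$. Admissibility is preserved under perturbations of $f$ that are small on $\overline W$.

**2.2 Lemma**

Let $Y\subset\mathbb C^n$ and $h:Y\to\mathbb C^d$ be definable, with $\dim Y\le2d$. In the space $\mathcal P$ of polynomial maps $\mathbb C^n\to\mathbb C^d$ of degree at most $2d$, the maps $p$ for which $h+p$ has finite fibres are dense.

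**Proof:**

Let $\Gamma$ be the set of all $(p,y_0,\dots,y_{2d})$ such that the $y_i\in Y$ are distinct and $h+p$ takes the same value at all of them. By interpolation, for fixed points this is a condition of real codimension $4d^2$ on $p$. Hence
$$\dim\Gamma\le\dim\mathcal P+2d(2d+1)-4d^2=\dim\mathcal P+2d.$$
So $\dim\Gamma_p\le2d$ for a dense set of $p$. An infinite fibre of $h+p$ would give $\dim\Gamma_p\ge2d+1$. $\Box$

The next proof is Bishop's argument ([4]; see also [12, Chapter VII]). Lemma 2.2 allows us to use it for sets that are not assumed analytic.

**2.3 Proposition**

Let $X\subset\Omega$ be compact and definable with $\dim X\le2n-2$. There is an admissible pair $(P,W)$ for $X$ with $P:\mathbb C^n\to\mathbb C^{n-1}$, and $\overline W$ can be taken inside any given neighbourhood of $K$.

**Proof:**

Choose $W$ with closure in the given neighbourhood. Polynomial convexity and compactness of $\partial W$ give an admissible pair $(f,W)$ with some number $m\ge n-1$ of components. Assuming $m\ge n$, we lower $m$ by one while shrinking $W$.

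Let $Y:=X\cap\{f_m\neq0\}$ and $h:=(f_j/f_m)_{j<m}$. Replacing $f_j$ by $f_j+f_mp_j$ for $j<m$ and small $p$, we may assume by Lemma 2.2 that $h$ has finite fibres on $Y$. Choose $c>1$ with $\|f\|>c$ on $X\cap\partial W$. Put
$$g_N:=(f_j^N-f_m^N)_{j<m},\qquad Z_N:=X\cap\overline W\cap\{\|g_N\|\le1\}.$$
For large $N$ we have $\|g_N\|<1$ on $K$.

**Claim:** For large $N$, no connected component of $Z_N$ meets both $K$ and $\partial W$.

**Proof of the Claim:** Suppose otherwise. The components are definable and hence path connected. So for infinitely many $N$ there is a path $C_N\subset Z_N\cap\{\|f\|\ge c\}$ from $\partial W$ to $\{\|f\|=c\}$. On $C_N$ we have $|f_m|^N\ge c^N-1$, and thus for large $N$
$$|h_j^N-1|\le(c^N-1)^{-1}\le 1/2.$$
The components of $\{\zeta:|\zeta^N-1|\le1/2\}$ have diameter $O(1/N)$. Hence the diameter of $h(C_N)$ tends to $0$.

A subsequence of $(C_N)$ has a Hausdorff limit $C\subset X$. On $C$ we have $|f_m|\ge c$, and $h$ is constant. The set $C$ is connected and meets the disjoint sets $X\cap\partial W$ and $\{\|f\|=c\}$. So it is an infinite subset of a fibre of $h$, a contradiction. $\Box_{\rm Claim}$

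Let $Z'$ be the union of the components of $Z_N$ that meet $K$, and let $Z''$ be the union of the others. Both are compact, and $K\cup Z'\subset W\setminus Z''$. Choose a finite union of balls $W'\supset K\cup Z'$ with closure in $W\setminus Z''$. Then $\partial W'$ misses $Z_N$, so $(g_N,W')$ is admissible. $\Box$

We use the following theorem on limit sets ([9]; see also [16]): *a Hausdorff limit of members of a bounded definable family of compact sets of dimension at most $k$ is definable and has dimension at most $k$.*

**2.4 Proposition**

Let $(X_t)_{t\in T}$ be a definable family of closed subsets of $\Omega$ with $\dim X_t\le2n-2$. There are finitely many pairs $(P,W)$ with $P:\mathbb C^n\to\mathbb C^{n-1}$ such that for each $t$ one of them is admissible for $X_t$.

**Proof:**

Let $L\subset\Omega$ be a compact semialgebraic neighbourhood of $K$. Let $\mathcal H$ be the closure of $\{X_t\cap L:t\in T\}$ in the compact space of all compact subsets of $L$, with the empty set as an isolated point. By the theorem just quoted and Proposition 2.3, every $X\in\mathcal H$ has an admissible pair with $\overline W\subset L$. The condition on $X$ is that it miss the compact set $\partial W\cap\{\|P\|\le1\}$. This is an open condition, and $\mathcal H$ is compact. $\Box$

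The set of $t$ for which a given pair is admissible is definable.

## 3. Global definable Weierstrass and Cartan theorems

The phrase **near $K$** means: on a definable open set $V$ with $K\subset V\subset\Omega$ that is independent of $t$.

**3.1 Theorem** (Definable global generation and lifting)

Let $(\mathcal N_t)_{t\in T}$ be a definable family of coherent subsheaves of $\mathcal O_\Omega^m$.

(a) Near $K$ there are finitely many definable families of holomorphic maps to $\mathbb C^m$ that generate $\mathcal N_t$ for every $t$.

(b) Every definable family $(\sigma_t)$ of sections of $\mathcal F_t:=\mathcal O^m/\mathcal N_t$ is represented near $K$ by a definable family of holomorphic maps to $\mathbb C^m$.

**Proof:**

We use induction on $n$, for all $K,\Omega,m$ simultaneously. For $n=0$ the assertions are Definition 1.5. Let $n>0$. The set $\Omega$ has finitely many components, and their intersections with $K$ are polynomially convex by the Oka–Weil theorem. So we may assume that $\Omega$ is connected.

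**Case 1:** $\operatorname{supp}\mathcal F_t\ne\Omega$ for all $t$.

The supports have dimension at most $2n-2$. By Proposition 2.4 we may assume that one pair $(P,W)$ is admissible for all of them. Apply Proposition 1.7 to
$$P:W\cap P^{-1}(\Delta^{n-1})\to\Delta^{n-1}.$$
We obtain a matrix $B$ and a definable family $\mathcal R_t\subset\mathcal O^M$ on $\Delta^{n-1}$. Moreover, $(\sigma_t)$ becomes a definable family of sections of $\mathcal O^M/\mathcal R_t$.

Choose $r<1$ with $P(K)\subset\Delta^{n-1}(r)$. By induction, on a neighbourhood $V'$ of $\overline{\Delta^{n-1}(r)}$ there are definable generators $c_{1,t},\dots,c_{k,t}$ of $\mathcal R_t$ and definable representatives $c_t$ of $\sigma_t$. On $W\cap P^{-1}(V')$ the maps $B\cdot(c_{i,t}\circ P)$ generate $\mathcal N_t$ by Proposition 1.7(3), and $B\cdot(c_t\circ P)$ represents $\sigma_t$.

**Case 2:** The general case.

Let $\mathcal N_t(x)\subset\mathbb C^m$ be the space of values at $x$ of the germs in $\mathcal N_{t,x}$. It depends definably on $(t,x)$. After a partition, $r:=\max_x\dim_{\mathbb C}\mathcal N_t(x)$ is constant, and a fixed coordinate projection $\pi:\mathbb C^m\to\mathbb C^r$ maps $\mathcal N_t(x)$ onto $\mathbb C^r$ for some $x$ depending on $t$.

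The support of $\mathcal O^r/\pi\mathcal N_t$ is then a proper analytic subset of $\Omega$. On its dense complement $\Omega'_t$, the map $\pi:\mathcal N_t(x)\to\mathbb C^r$ is bijective. Hence $\pi:\mathcal N_t\to\pi\mathcal N_t$ is an isomorphism of sheaves. Case 1 applies to the definable family $(\pi\mathcal N_t)$.

Let $(\tau_t)$ be a definable family of sections of $\mathcal F_t$, and let $h_t:V\to\mathbb C^r$ be a definable family representing $\pi\tau_t$. Locally there is exactly one representative $g_t$ of $\tau_t$ with $\pi g_t=h_t$. So $g_t$ exists on all of $V$. For $x\in V\cap\Omega_t'$, the value $g_t(x)$ is the unique point over $h_t(x)$ in the affine space $v+\mathcal N_t(x)$, where $v$ is the value of the dph representative of $\tau_{t,x}$. By continuity, $(g_t)$ is definable.

Taking $\tau_t=0$ and letting $h_t$ run through the generators of $\pi\mathcal N_t$ gives (a). Taking $\tau_t=\sigma_t$ gives (b). $\Box$

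With Proposition 1.6 we obtain the following.

**3.2 Corollary** (Global equations and extension)

Let $(X_t)$ be a definable family of closed analytic subsets of $\Omega$. Near $K$, the sheaves $\mathcal I(X_t)$ are generated by finitely many definable families of holomorphic functions. Every definable family of holomorphic functions on $X_t$ is, near $K$, the restriction of a definable family of holomorphic functions on the ambient space.

**3.3 Corollary** (Global definable Weierstrass division)

Let $\Omega$ be connected and let $(f_t)$ be a definable family of nonzero holomorphic functions on $\Omega$. On each piece of a partition of $T$ there are a polynomial map $P:\mathbb C^n\to\mathbb C^{n-1}$, an integer $D$, a radius $r$ and a neighbourhood $V\subset P^{-1}(\Delta^{n-1}(r))$ of $K$ with the following property. Every definable family $(g_t)$ of holomorphic functions on $\Omega$ can be written on $V$ as
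$$g_t(z)=q_t(z)f_t(z)+\sum_{|\alpha|\le D}c_{\alpha,t}(P(z))\,z^\alpha,$$
with definable holomorphic families $q_t$ on $V$ and $c_{\alpha,t}$ on $\Delta^{n-1}(r)$.

**Proof:**

Case 1 above, for $\mathcal N_t=f_t\mathcal O$ and $V=W\cap P^{-1}(\Delta^{n-1}(r))$, gives the sum. Its difference from $g_t$ is divisible by $f_t$, and the quotient is definable by continuity. $\Box$

**3.4 Corollary** (Linear equations)

Let $F_t$ and $g_t$ be definable families of holomorphic matrices and vectors on $\Omega$. If $F_ty=g_t$ is solvable over $\mathcal O_x$ for all $t$ and all $x\in\Omega$, then it has a definable family of holomorphic solutions near $K$.

**Proof:**

The sheaves $\ker F_t\subset\mathcal O^s$ are coherent and form a definable family by Lemma 1.3(a). The local solutions define a section of $\mathcal O^s/\ker F_t$, which is definable by Lemma 1.3(b). Apply Theorem 3.1(b). $\Box$

**3.5 Remark**

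The domains may degenerate with the parameter. Let $h_t:\Omega_t\to\Delta^d(2)$ be a definable family of proper holomorphic maps. For data on $\Omega_t$, the conclusions of 3.1, 3.2 and 3.4 hold on $h_t^{-1}(\Delta^d)$. To see this, apply Proposition 1.7 to $h_t$ and then Theorem 3.1 to the closed unit polydisc, as in Case 1.

We next solve the second Cousin problem for hypersurfaces, uniformly in families.

**3.6 Theorem**

Assume that $\check H^2(K,\mathbb Z)=0$, for instance that $K$ is convex. Let $(X_t)$ be a definable family of closed analytic subsets of $\Omega$ of pure codimension one. Near $K$, the sheaves $\mathcal I(X_t)$ are generated by a single definable family of holomorphic functions.

**Proof:**

Let $(P,W)$ be admissible for $X_t$, with $P:\mathbb C^n\to\mathbb C^{n-1}$, and let $\ell$ be a linear form. Then $X_t\cap W\cap P^{-1}(\Delta^{n-1})$ is a branched covering of $\Delta^{n-1}$, possibly empty. Let $Q_t(w,\lambda)$ be the monic polynomial that equals $\prod_x(\lambda-\ell(x))$ for generic $w$, where $x$ runs through the fibre. We call
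$$G_t:=Q_t(P,\ell)$$
the *norm* attached to $(P,W,\ell)$. It is holomorphic, vanishes on $X_t$, and is definable in $t$ and in the data.

Fix a decreasing basis $(V_k)$ of semialgebraic open neighbourhoods of $K$. Let $T_k$ be the set of all $t$ for which some sum $\sum_ip_iG_{i,t}$ is defined and generates $\mathcal I(X_t)$ on $V_k$. Here we allow at most $k$ norms, polynomials $p_i$ and maps $P_i$ of degree at most $k$, and unions $W_i$ of at most $k$ balls. A function generates $\mathcal I(X_t)$ exactly when its zero set is $X_t$ and its differential is nonzero on a dense subset of $X_t$. So the $T_k$ are definable, and they increase with $k$. By definable choice it suffices to show $T=T_k$ for some $k$.

Otherwise choose $t_\nu\notin T_\nu$ and write $X_\nu:=X_{t_\nu}$. Let $L\subset\Omega$ be a compact semialgebraic neighbourhood of $K$. After passing to a subsequence, $X_\nu\cap L$ converges to a definable set $X$ of dimension at most $2n-2$.

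Let $a\in K$. Choose $(P,W)$ admissible for $X$ with $\overline W\subset L$. It is admissible for $X_\nu$ when $\nu$ is large. After two small perturbations, $P$ has rank $n-1$ at $a$ and, by Lemma 2.2, finite fibres on $X$. Choose $\ell$ such that $(P,\ell)$ is a coordinate system on an open neighbourhood $U_0$ of $a$, and such that no point of $X\setminus\{a\}$ has the same image as $a$.

By compactness there is a neighbourhood $U\subset U_0\cap W\cap P^{-1}(\Delta^{n-1})$ of $a$ whose image under $(P,\ell)$ misses the image of $X_\nu\cap\overline W\setminus U_0$ for all large $\nu$. On $U$ the norm $G_{t_\nu}$ then vanishes exactly on $X_\nu$, generically to order one. So it generates $\mathcal I(X_\nu)$ on $U$.

Cover $K$ by finitely many such sets $U_i$, with norms $G_{i,\nu}$. Intersect the $U_i$ with a neighbourhood of $K$ on which all these norms are defined. The polynomials $Q_{i,\nu}$ have bounded degrees and bounded coefficients. Passing to a subsequence, we get $G_{i,\nu}\to G_i=Q_i(P_i,\ell_i)$ with $Q_i$ monic. In particular $G_i$ has no zero germ on $U_i$. By Cauchy's formula on small circles avoiding the zeros of $G_i$, the holomorphic functions $G_{j,\nu}/G_{i,\nu}$ converge to $G_j/G_i$ locally uniformly on $U_i$.

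Hence the $G_i$ generate an invertible ideal sheaf near $K$. Since $K$ has a basis of Stein neighbourhoods and $\check H^2(K,\mathbb Z)=0$, this sheaf has a holomorphic generator near $K$. By Cartan's Theorem B the generator has the form $\sum_jp_jG_j$, and by the Oka–Weil theorem we may take the $p_j$ to be polynomials.

Choose compact sets $L_i\subset U_i$ whose interiors cover $K$ and on which $\sum_jp_jG_j/G_i$ has no zero. For large $\nu$, the function $\sum_jp_jG_{j,\nu}/G_{i,\nu}$ has no zero on $L_i$ either. So $t_\nu\in T_k$ for a fixed $k$ and all large $\nu$, a contradiction. $\Box$

For flat families we also obtain holomorphic dependence on the parameter. Here we use the definable coherent sheaves of [1, Section 2], which are defined by finite definable open coverings. They form an abelian category, their analytification is exact and faithful, and direct images under finite definable maps are coherent and commute with analytification.

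**3.7 Theorem**

Let $S\subset\mathbb C^p$ be definable and open. Let $\mathcal N\subset\mathcal O^m$ be a definable coherent subsheaf on $S\times\Omega$ in the sense of [1], and assume that the analytification of $\mathcal F:=\mathcal O^m/\mathcal N$ is flat over $S$. Let $\sigma$ be a section of $\mathcal F$. There are a neighbourhood $V$ of $K$ and finitely many definable open sets $S_i$ covering $S$ such that, on each $S_i\times V$, finitely many definable holomorphic maps generate $\mathcal N$ and a definable holomorphic map represents $\sigma$.

**Proof:**

We use induction on $n$. For $n=0$ this holds by definition. We may assume that $\Omega$ is connected. By flatness each fibre $\mathcal N_s$ is a subsheaf of $\mathcal O_\Omega^m$.

For a coordinate projection $\pi:\mathbb C^m\to\mathbb C^r$, let $S_\pi$ be the set of $s$ such that $\pi:\mathcal N\to\mathcal O^r$ is bijective at some point of $\{s\}\times\Omega$. It is open and definable. Given $s$, some $\pi$ makes $\mathcal N_s\to\mathcal O^r$ bijective at a point. By Nakayama's lemma and the freeness of $\mathcal O^r$, we then have $s\in S_\pi$. So we may assume $S=S_\pi$.

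Now $\pi$ is injective on every $\mathcal N_s$, since these sheaves are torsion free. A map to a flat module that is injective on the fibre is injective and has flat cokernel [20, Tag 00ME]. Hence $\mathcal N\cong\pi\mathcal N$, and $\mathcal O^r/\pi\mathcal N$ is flat over $S$. Generators and representatives for $\pi\mathcal N$ lift uniquely, as in Case 2 of Theorem 3.1. We may thus assume that $\operatorname{supp}\mathcal F$ contains no fibre $\{s\}\times\Omega$.

Apply Proposition 2.4 to the fibres of the support. Since the support is closed, a given pair is admissible for an open set of $s$. So we may assume that one pair $(P,W)$ serves all $s$. On $S\times(W\cap P^{-1}(\Delta^{n-1}))$ the map $\mathrm{id}\times P$ is finite on the support. The direct image of $\mathcal F$ is therefore a definable coherent sheaf on $S\times\Delta^{n-1}$. It is flat over $S$, because its stalks are direct sums of stalks of $\mathcal F$.

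Proposition 1.7, with $T$ a point, writes it as $\mathcal O^M/\mathcal R$. Apply the inductive hypothesis to $\mathcal R$ and substitute as in Case 1 of Theorem 3.1. $\Box$

## 4. Definable global Nullstellensatz and approximation

**4.1 Theorem** (Nullstellensatz)

Let $f_{1,t},\dots,f_{s,t},g_t$ be definable families of holomorphic functions on $\Omega$ with $\mathcal Z(f_{1,t},\dots,f_{s,t})\subset\mathcal Z(g_t)$ for all $t$. There are $N\in\mathbb N$ and definable families $a_{i,t}$ of holomorphic functions near $K$ such that
$$g_t^N=a_{1,t}f_{1,t}+\dots+a_{s,t}f_{s,t}\qquad\text{for all }t.$$

**Proof:**

By Corollary 3.4 it suffices to prove a local statement: if an ideal $I$ has dph generators and a dph germ $g$ vanishes on $\mathcal Z(I)$, then $g^N\in I$ with $N$ independent of the parameter.

After a partition, the germs $\mathcal Z(I)$ have constant complex dimension $d$. We use induction on $d$, the empty germ being trivial. Choose definably linear coordinates $(w,y)$ with $w\in\mathbb C^d$ such that $0$ is isolated in $\mathcal Z(I)\cap\{w=0\}$. By Lemma 1.4, $\mathcal O_0/I$ has at most $D$ generators over $\mathbb C\{w\}$, with $D$ uniform.

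By Rückert's Nullstellensatz $g$ is nilpotent in $\mathcal O_0/I$. Hence $g^D$ vanishes after tensoring with the fraction field of $\mathbb C\{w\}$. So $I':=I:g^D$ contains $I$ and a nonzero germ in $w$, and $\mathcal Z(I')$ has smaller dimension. The ideal $I'$ has dph generators and $g$ vanishes on $\mathcal Z(I')$. By induction $g^{N'}\in I'$ with $N'$ uniform, and then $g^{N'+D}\in I$. $\Box$

Let $\mathcal O(K)$ be the ring of germs of holomorphic functions along $K$, and let $\mathcal O^{\rm def}(K)$ be the subring of germs with a definable representative.

**4.2 Theorem**

Assume that $K$ is semialgebraic. Then $\mathcal O^{\rm def}(K)$ is an excellent regular noetherian ring whose maximal ideals correspond to the points of $K$. The homomorphism $\mathcal O^{\rm def}(K)\to\mathcal O(K)$ is regular and faithfully flat.

**Proof:**

Write $A\subset A'$ for the two rings. Let $I\subset A$ be finitely generated. By Corollary 3.4, an element of $A$ lies in $I$ as soon as it lies in $I\mathcal O_x$ for all $x\in K$. In particular $IA'\cap A=I$. The ring of holomorphic germs along a semianalytic Stein compact set is noetherian [10]. So ascending chains of finitely generated ideals of $A$ stabilize, and $A$ is noetherian.

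The same criterion shows that the maximal ideals are the $\mathfrak m=(z-x)A$ with $x\in K$, and that $A/\mathfrak m^k=\mathbb C[z]/(z-x)^k$. The corresponding facts for $A'$ follow from Theorem B. Thus the localizations of $A$ and $A'$ at $x$ both have completion $\mathbb C[[z-x]]$. So $A$ is regular and $A\to A'$ is faithfully flat.

A regular $\mathbb C$-algebra is excellent if all maximal ideals have height $n$ and residue field $\mathbb C$, and there are derivations $\partial_i$ and elements $z_j$ with $\partial_iz_j=\delta_{ij}$ for $1\le i,j\le n$ [17, Theorem 102]. This applies to $A$. Hence $A_{\mathfrak m}\to\mathbb C[[z-x]]$ is regular. Since $A'_{\mathfrak mA'}\to\mathbb C[[z-x]]$ is faithfully flat, $A_{\mathfrak m}\to A'_{\mathfrak mA'}$ is regular. $\Box$

With Corollary 3.2 and Theorem 4.2, the method of [5, 15] becomes available in every o-minimal structure.

**4.3 Theorem** (Definable global Artin approximation)

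Let $Y$ be a definable closed analytic subset of a definable open set $U\subset\mathbb C^n\times\mathbb C^m$. Let $y$ be a holomorphic map from a neighbourhood of $K$ to $\mathbb C^m$ whose graph lies in $Y$. On some neighbourhood of $K$, the map $y$ is a uniform limit of definable holomorphic maps whose graphs lie in $Y$.

**Proof:**

**Claim:** Let $L$ be a compact polynomial polyhedron. Every solution in $\mathcal O(L)$ of a finite system of polynomial equations over $A:=\mathcal O^{\rm def}(L)$ is a uniform limit on $L$ of solutions in $A$.

**Proof of the Claim:** By Popescu's theorem, a regular homomorphism of noetherian rings is a filtered colimit of standard smooth ones [20, Tags 07GC and 07CI]. By Theorem 4.2 the given solution therefore factors through an algebra
$$C=A[u_1,\dots,u_N]/(G_1,\dots,G_c)$$
in which $\det(\partial G_i/\partial u_j)_{i,j\le c}$ is invertible. It suffices to approximate the resulting solution $u\in\mathcal O(L)^N$ of $G=0$.

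Approximate $u_{c+1},\dots,u_N$ by polynomials on a neighbourhood of $L$, and solve for $u_1,\dots,u_c$ by the implicit function theorem. The new solution is holomorphic, close to $u$, and definable near each point. By compactness it is definable near $L$. $\Box_{\rm Claim}$

Choose a compact polynomial polyhedron $K'$ in the domain of $y$ that contains $K$ in its interior. Subtracting a polynomial approximation of $y$ from the second variable, we may assume that for some $\rho>0$
$$L:=K'\times\overline{\Delta^m(3\rho)}\subset U,\qquad \|y\|<\rho\ \text{ on }K'.$$
By Corollary 3.2, $Y$ is the zero set near $L$ of some $F_1,\dots,F_s\in\mathcal O^{\rm def}(L)$. Since $F_i(z,y(z))=0$, there are $h_{ij}\in\mathcal O(L)$ with
$$F_i(z,w)=\sum_j(w_j-y_j)\,h_{ij}.$$
Regard these as polynomial equations over $\mathcal O^{\rm def}(L)$ in the unknowns $y_j,h_{ij}$. The Claim gives a definable solution $(\tilde y,\tilde h)$ with $\|\tilde y(z,w)-y(z)\|<\varepsilon$ on $L$.

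For small $\varepsilon$, Cauchy's estimates show that $w\mapsto\tilde y(z,w)$ is a contraction of $\overline{\Delta^m(2\rho)}$ for every $z\in K'$. Its fixed point $\varphi(z)$ is definable, holomorphic in the interior of $K'$, and within $\varepsilon$ of $y(z)$. The displayed equations give $F_i(z,\varphi(z))=0$ for all $i$. $\Box$

**4.4 Remark**

1. Compact subsets of $\mathbb R^n$ are polynomially convex. Taking real and imaginary parts in Theorem 3.1 gives global generation and lifting for real analytic data with definable complexification. In the semialgebraic case this proves the global equations and extension theorems of [5] without Néron desingularization.

2. In contrast to Corollary 3.4, nonlinear equations cannot be solved uniformly in families, in any o-minimal structure. The system $y_1y_2=1$, $y_1=1+tz+z^2y_3$ has an entire solution with $y_1=e^{tz}$ for every $t\in\mathbb R$. For any solution on a fixed disc about $0$ we have $(\log y_1)'(0)=t$, so the oscillation of $\operatorname{Im}\log y_1$ tends to infinity with $|t|$. The number of components of $y_1^{-1}(\mathbb R_{>0})$ is then unbounded, and the solutions cannot form a definable family.

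3. The Nullstellensatz for principal ideals in [14] holds on every definable open set. For general ideals some convexity is necessary: $z_1,z_2$ have no common zero near the unit sphere of $\mathbb C^2$, but by Hartogs' theorem they do not generate the unit ideal there. We do not know whether Theorem 4.1 holds on a whole open ball, without shrinking.

## References

1. B. Bakker, Y. Brunebarbe, J. Tsimerman: o-minimal GAGA and a conjecture of Griffiths. *Invent. Math.* **232** (2023), 163–228.
2. M. Bilski, A. Parusiński: Approximation of holomorphic maps from Runge domains to affine algebraic varieties. arXiv 1105.2272.
3. G. Binyamini, D. Novikov: Wilkie's conjecture for restricted elementary functions. *Ann. of Math. (2)* **186** (2017), 237–275.
4. E. Bishop: Mappings of partially analytic spaces. *Amer. J. Math.* **83** (1961), 209–242.
5. M. Coste, J. M. Ruiz, M. Shiota: Approximation in compact Nash manifolds. *Amer. J. Math.* **117** (1995), 905–927.
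6. M. Coste, J. M. Ruiz, M. Shiota: Uniform bounds on complexity and transfer of global properties of Nash functions. *J. Reine Angew. Math.* **536** (2001), 209–235.
7. S. Dembner: Complex curves in o-minimal geometry. arXiv 2607.08052.
8. L. van den Dries: *Tame Topology and O-minimal Structures.* Cambridge University Press, 1998.
9. L. van den Dries: Limit sets in o-minimal structures. In: *O-minimal Structures, Lisbon 2003*, Cuvillier, 2005.
10. J. Frisch: Points de platitude d'un morphisme d'espaces analytiques complexes. *Invent. Math.* **4** (1967), 118–138.
11. H. Grauert, R. Remmert: *Coherent Analytic Sheaves.* Springer, 1984.
12. R. Gunning, H. Rossi: *Analytic Functions of Several Complex Variables.* Prentice-Hall, 1965.
13. J. Hubbard: On the cohomology of Nash sheaves. *Topology* **11** (1972), 265–270.
14. T. Kaiser: Piecewise Weierstrass preparation and division for o-minimal holomorphic functions. arXiv 1606.02591.
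15. L. Lempert: Algebraic approximations in analytic geometry. *Invent. Math.* **121** (1995), 335–353.
16. J.-M. Lion, P. Speissegger: A geometric proof of the definability of Hausdorff limits. *Selecta Math. (N.S.)* **10** (2004), 377–390.
17. H. Matsumura: *Commutative Algebra.* Second edition, Benjamin/Cummings, 1980.
18. Y. Peterzil, S. Starchenko: Expansions of algebraically closed fields II: Functions of several variables. *J. Math. Log.* **3** (2003), 1–35.
19. Y. Peterzil, S. Starchenko: Complex analytic geometry in a nonstandard setting. *London Math. Soc. Lecture Note Ser.* **349** (2008), 117–165.
20. The Stacks Project Authors: *The Stacks Project.* https://stacks.math.columbia.edu.
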